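# Maximal Sobolev regularity of the stress and the pressure for the p-Stokes system near p = 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\|\nabla \mathbb S(Du)\|_q+\|\nabla\pi\|_q\le Cq\|f\|_q$ for the $p$-Stokes system with symmetric gradient, provided $|p-2|\le c/q$ and $q$ is bounded away from $1$. The estimate holds in every dimension, in the whole space and in smooth bounded domains with the no-slip condition. It allows data of any size and singular or degenerate viscosities. For $q>n$ it gives $C^{1,\alpha}$ regularity up to the boundary. For $n\ge3$ the estimate fails when $2-p\ge 4/q$, so the order $1/q$ is sharp.

## 1. Introduction

Let $n\ge2$, $p>1$ and $\mu\ge0$. Put $\nu(\tau)=(\mu+\tau^2)^{(p-2)/2}$ and $\mathbb S(E)=\nu(|E|)E$. We consider
$$-\operatorname{div}\mathbb S(Du)+\nabla\pi=f,\qquad \operatorname{div}u=0. \tag{1}$$
Here $Du=\mathsf P\nabla u$, where $\mathsf P$ is either symmetrization (the $p$-Stokes system) or the identity (the *modified* $p$-Stokes system). All results below hold for both choices. We write $S=\mathbb S(Du)$ and $V=\nu(|Du|)^{1/2}Du$.

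In a bounded domain $\Omega$, a *weak solution* is a solenoidal $u\in W^{1,p}_0(\Omega)$ that satisfies (1) against solenoidal test functions. It is unique, by monotonicity and Korn's inequality.

### Previous results

Crispo and Maremonti [CM] treat the modified system in $\mathbb R^n$ for $n\ge3$ and $p<2$. For $q>n$, $q_1=np/(n+p)$ and $f\in L^{q_1}\cap L^q$, they obtain $\nabla^2u,\nabla\pi\in L^{q_1}\cap L^q$. Their hypotheses include $(2-p)H(q')(5+H(q))<1$, where $H$ is a Calderón–Zygmund constant. This forces $2-p=O(q^{-2})$. They point out that their method does not apply to the symmetric gradient.

For the symmetric gradient, the best results known to us are the following.

* $C^{1,\alpha}$ regularity for (1) is known in the plane [KMS, DKS], and for small data when $p<2$ and $\mu>0$ [CG].
* For $n=3$, $p<2$, $\mu>0$, no-slip conditions and any $f\in L^{p'}$, Berselli and Růžička [BR] prove $\nabla^2u,\nabla\pi\in L^{(4p-2)/(p+1)}$ and $\nabla V\in L^{(8p-4)/(3p)}$. Both exponents are below $2$.
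* For the system without pressure, Beirão da Veiga [BdV] obtains $W^{2,q}$ estimates under slip conditions and restrictions on $(p,q)$. Behn and Diening [BD] prove $V\in W^{1,2}(\Omega)$ under Dirichlet conditions for all $p$. They record $C^{1,\alpha}$ regularity for $n\ge3$ and $S\in W^{1,2}$ as open. They also note that, with pressure, $V\in W^{1,2}(\Omega)$ is known only for quadratic growth.

For the $p$-Laplace system with full gradient and no pressure, $f\in L^2$ gives $S\in W^{1,2}$ when $p>4-2\sqrt2$ [CiM, BCDM]. For scalar equations and all $p$, De Filippis, Kuusi and Mingione [DKM] obtain $S\in W^{1,q}_{\rm loc}$ from $f\in L^q$ when $1<q<2+\sigma_0$, for some $\sigma_0>0$.

### New results

**Theorem A.** *Let $\Omega\subset\mathbb R^n$ be a bounded smooth domain of diameter $d$, and let $q_0\in(1,2]$. There are $c,C>0$, depending only on $q_0$ and $\Omega$ and unchanged under dilations of $\Omega$, with the following property. Suppose that*
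$$q_0\le q<\infty,\qquad |p-2|\le c/q,\qquad \mu\ge0,\qquad f\in L^q(\Omega).$$
*Then (1) has a distributional solution with $u\in W_0^{1,1}(\Omega)$ and*
$$\|\nabla S\|_m+\|\nabla\pi\|_m+d^{-1}\|S\|_m\le Cm\|f\|_m\qquad(q_0\le m\le q). \tag{2}$$
*If $1/q\le1/p'+1/n$, and in particular if $q\ge2$, then $u$ is the unique weak solution.*

**Corollary B.** *In the setting of Theorem A, with $c$ reduced if necessary, the following hold.*

1. *If $q>n$, then $S,\pi\in C^{0,1-n/q}(\overline\Omega)$ and $u\in C^{1,\alpha}(\overline\Omega)$, where $\alpha=(1-n/q)/\max\{1,p-1\}$. If also $p\le2$, then $u\in W^{2,q}(\Omega)$.*
2. *If $p\le2$ and $q=p'$, then $V\in W^{1,2}(\Omega)$.*
3. *Let $n\le3$ and $q\ge2$. Every weak solution of the steady $p$-Navier–Stokes system, that is, of (1) with right side $f-(u\cdot\nabla)u$, has $S,\pi\in W^{1,q}(\Omega)$ and satisfies part 1.*

**Theorem C.** *Let $q_0\in(1,2]$, $q_0\le q_1<n$, $q_1\le q<\infty$, $\mu\ge0$ and $|p-2|\le c(n,q_0)/q$. For $f\in L^{q_1}\cap L^q(\mathbb R^n)$, system (1) has a distributional solution in $\mathbb R^n$ with $S,\pi\in L^{nq_1/(n-q_1)}$ and*
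$$\|\nabla S\|_m+\|\nabla\pi\|_m\le C(n,q_0)\,m\|f\|_m\qquad(q_1\le m\le q).$$
*Suppose also that $n\ge3$, $p\le2$, $q>n$ and $q_1=np/(n+p)$. Then $u$ can be taken in the completion $\widehat J^{1,p}$ of the solenoidal test fields under $\|\nabla\cdot\|_p$, and it is unique in that class. Moreover $\pi\in L^p\cap L^\infty$ and, with $F=\|f\|_{q_1}+\|f\|_q$,*
$$\|\nabla^2u\|_{q_1}+\|\nabla^2u\|_q\le C(n,q_0,q)\big(\mu^{(2-p)/2}F+F^{1/(p-1)}\big).$$

The second part is the conclusion of [CM, Theorem 1.1]. It now holds for the true $p$-Stokes system, and in a range of order $1/q$ instead of $1/q^2$. For the stress estimate this order is optimal.

**Theorem D.** *Let $n\ge3$, $\mu=0$, $1<p<2$ and $q(2-p)\ge4$. In no bounded smooth domain is there a constant $C$ such that the weak solutions of (1) satisfy $\|\nabla S\|_q\le C\|f\|_q$ for all bounded $f$.*

We do not compute $c$. So for the modified system we claim a larger interval of $p$ than [CM] only when $q$ is large. We do not settle $C^{1,\alpha}$ regularity for $p$ far from $2$.

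### Method

Without pressure, one can divide the equation by $\nu(|Du|)$ and perturb a linear system. With pressure, this destroys the gradient structure of $\nabla\pi$. Weighted estimates do not directly help, because $\nu(|Du|)$ need not be a Muckenhoupt weight [KR].

We instead freeze the viscosity separately on each ball. This shows that $S$ is close to an affine function at every scale (§3). The use of $|p-2|$ as a small parameter in this step is in the spirit of Iwaniec and Sbordone [IS]. On interior cells where $S$ is close to a nonzero constant, we upgrade the approximation to one of $\nabla S$ (§4).

The main observation is that the remaining scales can be summed (§5). If the slope of the affine approximation is small, it needs no further control. If it is large, then $S$ is close to a nonzero constant on an interior subcell of comparable size. Cells of the second kind therefore satisfy a Carleson packing condition. This argument handles the zero set of $S$ and the boundary at the same time.

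## 2. Preliminaries

The substitution $u\mapsto\lambda u(\cdot/\lambda)$ preserves the form of (1) and (2), so we take $d=1$. Write $\Omega_r(x)=\Omega\cap B_r(x)$ for $x\in\Omega$. The mean over a set $U$ is $\langle\cdot\rangle_U$. We put $\|w\|_{s,U}=\langle|w|^s\rangle_U^{1/s}$, with the usual meaning for $s=\infty$. The letter $\ell$ denotes a matrix-valued affine function. Throughout, $\varepsilon=|p-2|$.

### Geometry

There is $K\ge1$ with the following properties. For $r\le4$, the set $\Omega_r(x)$ contains a ball of radius $r/K$. Any $x,y\in\Omega$ are joined in $\Omega$ by a curve of length at most $K|x-y|$. Finally, for $1\le s<\infty$ and all $r>0$,
$$\|w-\langle w\rangle_{\Omega_r(x)}\|_{s(1+1/n),\Omega_r(x)}\le Cr\|\nabla w\|_{s,\Omega_{Kr}(x)}. \tag{3}$$
The first property gives
$$|\ell(x)|+r|\nabla\ell|\le C\|\ell\|_{1,\Omega_r(x)}\qquad(r\le4). \tag{4}$$

Christ's dyadic cubes [Ch] give nested finite partitions of $\Omega$, up to null sets, into *cells*. Generation $0$ consists of $\Omega$ alone. There are $\theta\in(0,\frac12]$ and $c_0>0$ such that each cell $Q$ of generation $k$ satisfies
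$$B_{c_0r_Q}(z_Q)\subset Q\subset B_{r_Q}(z_Q),\qquad r_Q=\theta^k,$$
for some point $z_Q$. Put $Q^*=\Omega_{2r_Q}(z_Q)$. Then $P^*\subset Q^*$ whenever $P$ is a descendant of $Q$.

We need the Fefferman–Stein inequality with its dependence on $q$. The proof is the usual sparse argument; compare [Le].

**Lemma 1.** *Let $1<q<\infty$, $w\in L^1(\Omega)$ and $\Phi\ge0$. If $\langle|w-\langle w\rangle_Q|\rangle_Q\le\langle\Phi\rangle_Q$ for all cells $Q$, then $\|w-\langle w\rangle_\Omega\|_q\le C(\Omega)\,qq'\|\Phi\|_q$.*

*Proof.* Select $\Omega$. Inside each selected $Q$, select the maximal cells $P$ with
$$\langle|w-\langle w\rangle_Q|\rangle_P>2\langle|w-\langle w\rangle_Q|\rangle_Q.$$
Their complement $E_Q$ in $Q$ has measure at least $|Q|/2$, and the sets $E_Q$ are disjoint. By maximality, $|\langle w\rangle_P-\langle w\rangle_Q|\le C\langle\Phi\rangle_Q$. Also $|w-\langle w\rangle_Q|\le2\langle\Phi\rangle_Q$ a.e. on $E_Q$. Hence $|w-\langle w\rangle_\Omega|\le C\sum\langle\Phi\rangle_Q1_Q$, where the sum runs over the selected cells.

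Let $M_d$ be the maximal operator over cells. For $\varphi\ge0$, Doob's inequality gives
$$\int|w-\langle w\rangle_\Omega|\varphi\le C\sum\langle\Phi\rangle_Q\langle\varphi\rangle_Q|E_Q|\le C\int M_d\Phi\,M_d\varphi\le Cqq'\|\Phi\|_q\|\varphi\|_{q'}.\qquad\square$$

### The linear problem

For solenoidal $v$, the field $\operatorname{div}Dv$ equals $\Delta v$ or $\frac12\Delta v$. We use two classical facts ([ADN], [Ga, Chapter IV]) about
$$-\operatorname{div}Dv+\nabla\sigma=\mathcal F,\qquad\operatorname{div}v=0,\qquad v|_{\partial\Omega}=0,\qquad\langle\sigma\rangle_\Omega=0. \tag{5}$$
Let $1<s<\infty$. First, (5) is uniquely solvable in $W_0^{1,s}\times L^s$, and
$$\|\nabla v\|_s+\|\sigma\|_s\le C\|\mathcal F\|_{W^{-1,s}},\qquad \|\nabla^2v\|_s+\|\nabla\sigma\|_s\le C\|\mathcal F\|_s. \tag{6}$$
Second, if $\mathcal F=0$ in $\Omega_\rho(x)$ with $\rho\le1$, the local interior and boundary estimates give
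$$\sup_{\Omega_{\rho/2}(x)}|\nabla^3v|\le C\rho^{-2-n/s}\big\|\rho^{-1}|v|+|\nabla v|+|\sigma|\big\|_{L^s(\Omega_\rho(x))}. \tag{7}$$

**Lemma 2.** *Let $v$ solve (5) with $\mathcal F=f+\operatorname{div}H$, where $f,H\in L^s$. Let $x\in\Omega$, $r\le4$ and $\rho_k=2^kKr$. With all sets centred at $x$,*
$$\inf_\ell\|Dv-\ell\|_{s,\Omega_r}\le Cr\sum_{k\ge1}2^{-k}d_k,\qquad d_k=\|f\|_{s,\Omega_{\rho_k}}+\rho_k^{-1}\|H\|_{s,\Omega_{\rho_k}}.$$

*Proof.* Let $U_1=\Omega_{\rho_1}$ and $U_k=\Omega_{\rho_k}\setminus\Omega_{\rho_{k-1}}$ for $k\ge2$. Let $v_k'$ and $v_k''$ solve (5) with data $f1_{U_k}$ and $\operatorname{div}(H1_{U_k})$, respectively. Then $v$ is the finite sum of the functions $v_k=v_k'+v_k''$.

By (6) and (3), $Dv_1'$ is within $Crd_1$ of a constant in the norm $\|\cdot\|_{s,\Omega_r}$. By (6), $\|Dv_1''\|_{s,\Omega_r}\le Crd_1$.

Now let $k\ge2$ with $U_k\ne\emptyset$, and put $\rho=\rho_{k-1}\le1$. We claim that
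$$\sup_{\Omega_{\rho/2}}|\nabla^3v_k|\le C\rho^{-1}d_k. \tag{8}$$
If $B_\rho\subset\Omega$, both $v_k'$ and $v_k''$ are biharmonic in $B_\rho$. The left side of (8) is then at most
$$C\rho^{-1-n/s}\|\nabla^2v_k'\|_s+C\rho^{-2-n/s}\|\nabla v_k''\|_s,$$
and (6) gives the claim.

Otherwise $|B_{2\rho}\setminus\Omega|\ge c\rho^n$. Poincaré's inequality then gives $\|\varphi\|_{L^m(\Omega_{2\rho})}\le C\rho\|\nabla\varphi\|_m$ for $\varphi\in W_0^{1,m}(\Omega)$. With $m=s'$ this yields $\|f1_{U_k}\|_{W^{-1,s}}\le C\rho\|f1_{U_k}\|_s$. With $m=s$ it controls the first term in (7). So (8) follows from (6) and (7).

Since $Kr\le\rho/2$, we may integrate (8) twice along curves starting at $x$. On $\Omega_r$, the function $Dv_k$ therefore differs from its first-order Taylor polynomial at $x$ by at most $Cr^2\rho^{-1}d_k\le Cr2^{-k}d_k$. Sum over $k$. $\square$

### The nonlinearity

Assume $\varepsilon\le\frac18$ and write $\mathbb T=\mathbb S^{-1}$. Distinguishing the cases $|E|^2\le\mu$ and $|E|^2>\mu$ gives
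$$|\mathbb T(X)|\le C\big(\sqrt\mu+|X|^{1/(p-1)}\big), \tag{9}$$
$$\nu(|E|)^{-1}\le C\big(\mu^{(2-p)/2}+|\mathbb S(E)|^{p'-2}\big)\qquad\text{if }p\le2. \tag{10}$$
We also use the pointwise bound $|\nabla^2v|\le3|\nabla Dv|$.

Now let $\mu>0$. Then $\mathbb S$ is a smooth diffeomorphism, and
$$\mathbb S'(E)=\nu(|E|)(I+\mathcal B(E))$$
with $\mathcal B(E)$ of operator norm at most $\varepsilon$. Write $\mathbb T(X)=\omega(|X|)X$. Since $\omega(\tau\nu(\tau))=1/\nu(\tau)$ and $|\tau\nu'(\tau)|\le\varepsilon\nu(\tau)$, we have
$$|\tau\omega'(\tau)|\le2\varepsilon\,\omega(\tau). \tag{11}$$
For $\lambda>0$ define
$$R_\lambda(X)=X-\mathbb T(X)/\omega(\lambda).$$
Thus $v=u/\omega(\lambda)$ satisfies $Dv=S-R_\lambda(S)$.

**Lemma 3.** *Let $0<\gamma\le\frac12$, $\varepsilon\le\gamma/4$ and $\psi(\tau)=\max\{\tau^\gamma,\tau^{-\gamma}\}$. With $C=C(\gamma)$,*
$$|R_\lambda'(X)|\le C\varepsilon\,\psi(|X|/\lambda), \tag{12}$$
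$$|R_\lambda(X)-R_\lambda(A)|\le C\varepsilon|X-A|\,\psi\Big(\frac{|A|+|X-A|}{\lambda}\Big). \tag{13}$$

*Proof.* Put $L=|\log(|X|/\lambda)|$. By (11),
$$|R_\lambda'(X)|\le e^{2\varepsilon L}-1+2\varepsilon e^{2\varepsilon L}\le2\varepsilon(1+L)e^{\gamma L/2}\le C\varepsilon e^{\gamma L}.$$
This is (12). To get (13), integrate (12) along the segment from $A$ to $X=A+Y$ and use
$$\int_0^1|A+\tau Y|^{-\gamma}d\tau\le\int_0^1\big||A|-\tau|Y|\big|^{-\gamma}d\tau\le C(|A|+|Y|)^{-\gamma}.\qquad\square$$

## 3. Affine approximation of the stress

Sections 3–5 prove the following a priori estimate.

**Proposition 4.** *There are $c,C>0$, depending only on $\Omega$ and $q_0$, with the following property. Let $\mu>0$, $q\ge q_0$, $q\varepsilon\le c$ and $\bar q=\max\{q,4n\}$. If $u\in W^{2,\bar q}\cap W_0^{1,\bar q}$ and $\pi\in W^{1,\bar q}$ solve (1), then*
$$\|S\|_q+\|\nabla S\|_q+\|\nabla\pi\|_q\le Cq\|f\|_q.$$

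Under these hypotheses $S\in W^{1,\bar q}$, so $S$ is continuous and differentiable a.e. We treat two cases at once, with the following parameters.

| Case | $s$ | $t$ | $\kappa$ | $\delta$ |
|---|---|---|---|---|
| I: $q\ge4n$ | $2n$ | $\infty$ | $1/2$ | $0$ |
| II: $q_0\le q<4n$ | $\sqrt{q_0}$ | $s$ | in $(0,\frac12]$, chosen later | $\kappa^{1-1/\sqrt s}$ |

Put $a=\sqrt s$ and $\gamma=\min\{1/n,a-1\}$, and assume $\varepsilon\le\gamma/4$. Constants $C$ depend only on $\Omega$ and $q_0$. Constants $C_\kappa$ may also depend on $\kappa$. Set
$$g=\varepsilon|\nabla S|+|f|,\qquad \mathcal M(x,r)=\sup_{\rho\ge r}\|g\|_{s,\Omega_\rho(x)}.$$

**Lemma 5.** *For $x\in\Omega$ and $r\le2$,*
$$\inf_\ell\|S-\ell\|_{t,\Omega_r(x)}\le Cr\mathcal M(x,r). \tag{14}$$
*If $\varepsilon$ is small in terms of $\Omega$ and $q_0$, then also*
$$\|S\|_s\le C\|g\|_s. \tag{15}$$

*Proof.* We first prove (14) with $s$ in place of $t$, for $r\le4$. Put
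$$A=\langle S\rangle_{\Omega_r(x)},\qquad N=\sup_{\rho\ge r}\|\nabla S\|_{s,\Omega_\rho(x)},\qquad\lambda=|A|+rN.$$
If $N=0$, then $Du$ is constant with mean zero, so $S=0$. Assume therefore that $N>0$.

Let $v=u/\omega(\lambda)$ and $H=R_\lambda(S)-R_\lambda(A)$. Then
$$S=Dv+H+R_\lambda(A),\qquad-\operatorname{div}Dv+\nabla\pi=f+\operatorname{div}H. \tag{16}$$
Put $y=|S-A|/(rN)$. The ratio $(|A|+|S-A|)/\lambda$ lies between $1$ and $y$, so (13) gives
$$|H|\le C\varepsilon rN\,y\,\psi(y)\le C\varepsilon rN(1+y^{1+\gamma}).$$
By (3) and a telescoping sum of means, $\|S-A\|_{s(1+\gamma),\Omega_\rho(x)}\le C\rho N$ for $\rho\ge r$. Since $\varepsilon N\le\mathcal M(x,r)$, it follows that
$$\|H\|_{s,\Omega_\rho(x)}\le Cr(\rho/r)^{1+\gamma}\mathcal M(x,r)\qquad(\rho\ge r).$$
In Lemma 2 we thus have $d_k\le C2^{k\gamma}\mathcal M(x,r)$, and the series converges. Together with (16), this proves the $L^s$ version of (14).

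For (15), take $r=2$, so that $\Omega_r(x)=\Omega$. By (6), $\|Dv\|_s+\|H\|_s\le C\|g\|_s$. Applying (13) to the points $A$ and $0$ gives
$$|R_\lambda(A)|\le C\varepsilon\lambda\le C\varepsilon\|S\|_s+C\|g\|_s.$$
Insert this in (16) and absorb the term $C\varepsilon\|S\|_s$.

It remains to prove (14) for $s=2n$ and $t=\infty$. Let $\ell$ be a best $L^s$ approximation of $S$ on $\Omega_{2r}(x)$. For $z\in\Omega_r(x)$ and $j\ge0$, let $\ell_j$ be one on $\Omega_{2^{-j}r}(z)$. Comparing volumes gives $\mathcal M(z,2^{-j}r)\le C2^{j/2}\mathcal M(x,r)$. By the first step and (4),
$$|\ell_0(z)-\ell(z)|\le Cr\mathcal M(x,r),\qquad|\ell_{j+1}(z)-\ell_j(z)|\le C2^{-j/2}r\mathcal M(x,r).$$
Since $S$ is continuous, $\ell_j(z)\to S(z)$. Summing gives $|S(z)-\ell(z)|\le Cr\mathcal M(x,r)$. $\square$

For each cell $Q$, Lemma 5 provides an affine function $\ell_Q$ with
$$\|S-\ell_Q\|_{t,Q^*}\le r_Qb_Q,\qquad b_Q:=C\mathcal M(z_Q,2r_Q). \tag{17}$$
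Put $G_Q=\nabla\ell_Q$. Let $M$ be the Hardy–Littlewood maximal operator, and set $M_sw=(M(|w|^s1_\Omega))^{1/s}$ and $h=M_sg$. Comparing volumes and using (4), we get
$$b_Q\le C\inf_Qh,\qquad|G_P-G_Q|\le Cb_Q\quad\text{for each child $P$ of }Q. \tag{18}$$

## 4. Good cells

Call a cell $Q$ **good** if the ball $B=B_{2r_Q}(z_Q)$ lies in $\Omega$, the mean $A=\langle S\rangle_B$ is nonzero, and
$$\|S-A\|_{t,B}\le\kappa|A|.$$

**Lemma 6.** *If $Q$ is good, then*
$$\langle|\nabla S-G_Q|\rangle_Q\le Cb_Q+C\delta\|\nabla S\|_{s,Q^*}.$$

*Proof.* Let $\lambda=|A|$ and $v=u/\omega(\lambda)$. Then $Dv=S-R_\lambda(S)$ and $R_\lambda(A)=0$.

*Step 1: truncation.* We construct a set $\Sigma\subset B$ and a matrix field $X\in W^{1,s}(B)$ such that $|\nabla X|\le C|\nabla S|$ in $B$ and
$$\nabla X=\nabla^2v,\qquad|\nabla(S-Dv)|\le C\varepsilon|\nabla S|\qquad\text{in }B\setminus\Sigma. \tag{19}$$

In Case I we have $\frac12\le|S|/\lambda\le\frac32$ on $B$. By (12), we can take $X=\nabla v$ and $\Sigma=\emptyset$.

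In Case II put $y=|S-A|/\lambda$. By (13), $|Dv-A|\le C\lambda(y+y^{1+\gamma})$. Since $a(1+\gamma)\le s$, this gives $\|Dv-A\|_{a,B}\le C\kappa\lambda$. By Korn's inequality there is a constant matrix $W$ with $\mathsf PW=0$ such that $Y=\nabla v-A-W$ satisfies $\|Y\|_{a,B}\le C\kappa\lambda$.

Fix a smooth function $\zeta$ that equals $1$ on $[0,\frac14]$ and $0$ on $[\frac12,\infty)$. Put
$$X=\zeta(|Y|/\lambda)\,Y,\qquad\Sigma=\{|Y|\ge\lambda/4\}\cap B.$$
Then $|\Sigma|\le C\kappa^a|B|$. Where $|Y|\le\lambda/2$, we have $\frac12\le|Dv|/\lambda\le\frac32$. Since $|Dv|=|S|\,\omega(|S|)/\omega(\lambda)$, (11) gives $\frac14\le|S|/\lambda\le4$ there. On this set, (12) gives $|\nabla(S-Dv)|\le C\varepsilon|\nabla S|$, and hence $|\nabla^2v|\le C|\nabla S|$. Outside this set, $\nabla X=0$. So $X$ has the required properties.

In both cases, Hölder's inequality shows that $e=g+|\nabla S|1_\Sigma$ satisfies
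$$\|e\|_{a,B}\le Cb_Q+C\delta\|\nabla S\|_{s,B}. \tag{20}$$

*Step 2: an equation for $S$.* Write $O(e)$ for a function bounded by $Ce$. Write $\partial^kO(e)$ for a finite sum of $k$-th order distributional derivatives of such functions. Our convention is $(\nabla v)_{ij}=\partial_jv_i$, and repeated indices are summed. Step 1 gives
$$\partial_kX_{ij}-\partial_jX_{ik}=O(e),\qquad\nabla\operatorname{tr}X=O(e),\qquad\nabla(S-\mathsf PX)=O(e).$$
The first two relations imply $\partial_jX_{ji}=O(e)$. The third relation and (1) then imply
$$\partial_jX_{ij}=\chi\,\partial_i\pi+O(e),$$
where $\chi=2$ for the symmetric gradient and $\chi=1$ otherwise. Taking the divergence gives $\Delta\pi=\partial O(e)$. Moreover,
$$\Delta X_{ij}=\partial_j\partial_kX_{ik}+\partial O(e)=\chi\,\partial_i\partial_j\pi+\partial O(e).$$
Hence $\Delta^2X=\partial^3O(e)$. Using the third relation once more,
$$\Delta^2S=\sum_{|\alpha|=3}\partial^\alpha F_\alpha\quad\text{in }B,\qquad|F_\alpha|\le Ce.$$

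*Step 3: the interior estimate.* Let $\Gamma$ be the fundamental solution of $\Delta^2$, and put $w=\sum_\alpha\partial^\alpha\Gamma*(F_\alpha1_B)$. The kernels $\partial^\alpha\Gamma$ are homogeneous of degree $1-n$. Young's inequality and the Calderón–Zygmund theorem give
$$r_Q^{-1}\|w\|_{a,B}+\|\nabla w\|_{a,B}\le C\|e\|_{a,B}.$$
The function $S-\ell_Q-w$ is biharmonic in $B$. Therefore
$$\sup_Q|\nabla(S-\ell_Q-w)|\le Cr_Q^{-1}\|S-\ell_Q-w\|_{a,B}\le Cb_Q+C\|e\|_{a,B}.$$
Now apply (20). $\square$

**Lemma 7.** *There are $J\in\mathbb N$ and $\Lambda\ge1$, depending only on $\Omega$, $q_0$ and $\kappa$, with the following property. Every cell $Q$ with $|G_Q|>\Lambda b_Q$ has a good descendant $P(Q)$ exactly $J$ generations below it.*

*Proof.* Write $r=r_Q$. Choose a coordinate vector $e_i$ with $|\partial_i\ell_Q|\ge|G_Q|/\sqrt n$. At one of the two points $z=z_Q\pm\frac12c_0re_i$ we have
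$$|\ell_Q(z)|\ge c_1r|G_Q|>0,\qquad c_1=\frac{c_0}{2\sqrt n}.$$
Choose a cell $P$ with $r_P=\theta^Jr$ and $z\in\overline P$. If $3\theta^J\le c_0/2$, then $B_{2r_P}(z_P)\subset B_{3r_P}(z)\subset Q$. By (17),
$$\|S-\ell_Q(z)\|_{t,P^*}\le3\theta^Jr|G_Q|+C\theta^{-nJ}rb_Q\le\big(3\theta^J+C\theta^{-nJ}\Lambda^{-1}\big)r|G_Q|.$$
Choose first $J$ and then $\Lambda$ so that the bracket is at most $c_1\kappa/4$. Then $A=\langle S\rangle_{P^*}$ satisfies $|A|\ge\frac34|\ell_Q(z)|$, and
$$\|S-A\|_{t,P^*}\le\tfrac\kappa2|\ell_Q(z)|\le\kappa|A|.\qquad\square$$

Call a cell **steep** if $|G_Q|>\Lambda b_Q$.

## 5. The stopping argument

**Lemma 8.** *For every cell $Q_0$,*
$$\int_{Q_0}|\nabla S-G_{Q_0}|\le\int_{Q_0}\Phi,\qquad\Phi=C_\kappa M_sg+C\delta M_s|\nabla S|.$$

*Proof.* For a.e. $x\in Q_0$, let $Q_0\supset Q_1\supset\cdots$ be the cells of successive generations that contain $x$. Let $\tau(x)$ be the first $i\ge0$ for which $Q_i$ is good, with $\tau(x)=\infty$ if there is none. Put
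$$\Theta(x)=\sum_{i<\tau(x),\ Q_i\text{ steep}}b_{Q_i}.$$

*Step 1: packing.* We have $\Theta=\sum_{Q\in\mathcal S}b_Q1_Q$. Here $\mathcal S$ consists of the steep cells $Q$ in $Q_0$ such that no cell of the chain from $Q_0$ to $Q$, ends included, is good.

Suppose that $Q\in\mathcal S$ and $x\in P(Q)$, and let $Q=Q_i$ in the chain of $x$. Then $i<\tau(x)\le i+J$. So a.e. point lies in at most $J$ of the sets $P(Q)$ with $Q\in\mathcal S$. Since $|Q|\le C_\kappa|P(Q)|$, (18) gives
$$\int_{Q_0}\Theta\le C_\kappa\sum_{Q\in\mathcal S}\int_{P(Q)}h\le C_\kappa\int_{Q_0}h. \tag{21}$$

*Step 2: the slopes.* We claim that for every finite $j\le\tau(x)$,
$$|G_{Q_j}-G_{Q_0}|\le C\Lambda h(x)+C\Theta(x). \tag{22}$$
If all $Q_i$ with $i<j$ are steep, this follows by summing (18).

Otherwise, let $i_1\le i_2$ be the first and the last index below $j$ whose cell is not steep. Then
$$|G_{Q_{i_2}}-G_{Q_{i_1}}|\le\Lambda(b_{Q_{i_1}}+b_{Q_{i_2}})\le C\Lambda h(x).$$
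By (18), the step from $i_2$ to $i_2+1$ changes the slope by at most $Ch(x)$. Every step before $i_1$, and every step from $i_2+1$ up to $j$, starts at a steep cell. These steps contribute at most $C\Theta(x)$ in total. This proves (22).

*Step 3: conclusion.* Suppose that $\tau(x)=\infty$ and that $S$ is differentiable at $x$. Compare $\ell_{Q_j}$ with the first-order Taylor polynomial of $S$ at $x$. By (17), (18) and (4),
$$\limsup_{j\to\infty}|G_{Q_j}-\nabla S(x)|\le Ch(x).$$
Hence $|\nabla S-G_{Q_0}|\le C\Lambda h+C\Theta$ a.e. on $\{\tau=\infty\}$.

The set $\{\tau<\infty\}$ is a disjoint union of good cells $Q$. On each of them, Lemma 6 and (22) give
$$\int_Q|\nabla S-G_{Q_0}|\le\int_Q\big(C\Lambda h+C\Theta+C\delta M_s|\nabla S|\big).$$
Add these inequalities and use (21). $\square$

*Proof of Proposition 4.* By Lemma 8, Lemma 1 applies to $w=\nabla S$ with $2\Phi$ in place of $\Phi$. By (4), (15) and (17), $|G_\Omega|\le C\|g\|_s$. Also $|\langle\nabla S\rangle_\Omega-G_\Omega|\le\langle\Phi\rangle_\Omega$.

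In both cases $q/s\ge\sqrt{q_0}$, so $M_s$ is bounded on $L^q$ with a constant independent of $q$. Since $q'\le q_0'$, we obtain
$$\|\nabla S\|_q\le C_\kappa\,q\|f\|_q+q\,(C_\kappa\varepsilon+C\delta)\|\nabla S\|_q.$$

In Case I, $\kappa$ is fixed and $\delta=0$. The last term is absorbed when $q\varepsilon\le c$.

In Case II, first choose $\kappa$ so that $4nC\delta\le\frac14$. This is possible because $C$ does not depend on $\kappa$. Then require $C_\kappa q\varepsilon\le\frac14$.

In both cases $\|\nabla S\|_q\le Cq\|f\|_q$. The pressure bound follows from $\nabla\pi=f+\operatorname{div}S$. The bound on $\|S\|_q$ follows from (15) and Poincaré's inequality, whose constant on $\Omega$ can be taken independent of $q$. $\square$

## 6. Existence and consequences

### Proof of Theorem A

Reduce $c$ so that Proposition 4 applies at every exponent in $[q_0,\bar q]$. This is possible because $\bar q\le4nq$.

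*Step 1: $\mu>0$ and $f\in L^{\bar q}$.* Let
$$\mathcal X=\{v\in W^{2,\bar q}\cap W_0^{1,\bar q}:\operatorname{div}v=0\}\times W^{1,\bar q},\qquad\mathcal N(u,\pi)=-\operatorname{div}\mathbb S(Du)+\nabla\pi.$$
Since $\bar q>n$ and $\mathbb S$ is smooth, the map $\mathcal N:\mathcal X\to L^{\bar q}$ is $C^1$. We show that its range is closed and open.

Let $\mathcal N(u_k,\pi_k)\to f$, with $\pi_k$ of mean zero. By Proposition 4, $S_k$ and $\pi_k$ are bounded in $W^{1,\bar q}$. Then so is $Du_k=\mathbb T(S_k)$. A subsequence converges weakly in $\mathcal X$, with $u_k$ converging in $C^1(\overline\Omega)$. The limit solves (1), so the range is closed.

Now fix $(u,\pi)\in\mathcal X$ and write $\nu=\nu(|Du|)$. The derivative of $\mathcal N$ at this point is
$$\mathcal L(v,\sigma)=-\operatorname{div}\big(\nu(I+\mathcal B(Du))Dv\big)+\nabla\sigma.$$
Multiplication by $\nu$ is an isomorphism of $W^{1,\bar q}$ and of $L^{\bar q}$. By the product rule,
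$$\nu^{-1}\mathcal L(v,\nu\sigma)=\mathcal L_0(v,\sigma)+\mathcal L_1v+\mathcal L_2(v,\sigma).$$
Here $\mathcal L_0(v,\sigma)=-\operatorname{div}Dv+\nabla\sigma$ and $|\mathcal L_1v|\le C\varepsilon|\nabla^2v|$. The operator $\mathcal L_2$ multiplies $Dv$ and $\sigma$ by fixed $L^{\bar q}$ functions, so it is compact.

By (6), $\mathcal L_0$ is onto, and its kernel consists of the constant pressures. Proposition 4 with $p=2$ gives
$$\|\mathcal L_1v\|_{\bar q}\le C\varepsilon\bar q\,\|\mathcal L_0(v,\sigma)\|_{\bar q}.$$
For small $c$, a Neumann series shows that $\mathcal L_0+\mathcal L_1$ is onto and has the same kernel. Hence $\mathcal L$ is Fredholm of index $1$.

Testing $\mathcal L(v,\sigma)=0$ with $v$ gives $v=0$, so the kernel of $\mathcal L$ is one-dimensional. Therefore $\mathcal L$ is onto. By the inverse function theorem, applied with pressures of mean zero, the range of $\mathcal N$ is open. Thus $\mathcal N$ is onto.

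*Step 2: the general case.* Take smooth $f_k\to f$ in $L^q$, and put $\mu_k=\mu+1/k$. Step 1 gives solutions $(u_k,\pi_k)$ that satisfy (2) with data $f_k$. We take $\pi_k$ of mean zero. Along a subsequence, $(S_k,\pi_k)\rightharpoonup(S,\pi)$ in $W^{1,q}$, and $S_k\to S$ a.e. and in $L^{n/(n-1)}$.

The maps $\mathbb T$ for the parameters $\mu_k$ converge locally uniformly to the map for $\mu$. By (9), $Du_k\to\mathbb T(S)$ in $L^b$, where $b=(p-1)n/(n-1)$. We have $b>1$ for small $c$. By Korn's inequality, $u_k\to u$ in $W_0^{1,b}$. Then $S=\mathbb S(Du)$, and both (1) and (2) pass to the limit.

If $1/q\le1/p'+1/n$, then $S_k$ is bounded in $L^{p'}$. By (9) and Korn's inequality, $u_k$ is bounded in $W^{1,p}_0$. So $u$ is the weak solution. $\square$

### Proof of Corollary B

*Part 1.* Morrey's inequality gives the claim for $S$ and $\pi$. The map $\mathbb T$ is locally Hölder continuous with exponent $1/\max\{1,p-1\}$, so $Du\in C^{0,\alpha}(\overline\Omega)$. We have $\Delta u=\chi\operatorname{div}Du$ with $\chi\in\{1,2\}$, and $u=0$ on $\partial\Omega$. The Schauder estimate for data in divergence form gives $u\in C^{1,\alpha}(\overline\Omega)$.

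For $p\le2$ the map $\mathbb T$ is $C^1$, also when $\mu=0$. The chain rule and (10) give
$$|\nabla^2u|\le C\big(\mu^{(2-p)/2}+|S|^{p'-2}\big)|\nabla S|. \tag{23}$$
Since $S$ is bounded, $u\in W^{2,q}$.

*Part 2.* Similarly, $V$ is a $C^1$ function of $S$, and
$$|\nabla V|^2\le C\big(\mu^{(2-p)/2}+|S|^{p'-2}\big)|\nabla S|^2.$$
The right side is integrable because $S\in W^{1,p'}$. Also $|V|^2=S:Du\in L^1$.

*Part 3.* Take $q_0=7/5$, and take $c$ so small that Theorem A applies up to the exponent $\max\{q,5\}$. By uniqueness, it applies to $u$ with right side $f-(u\cdot\nabla)u$. For $p$ close to $2$, the Sobolev and Korn inequalities and (9) give the following steps.

* From $u\in W_0^{1,p}$ we get $(u\cdot\nabla)u\in L^{7/5}$. Hence $S\in W^{1,7/5}\subset L^{21/8}$.
* Then $\nabla u\in L^{5/2}$ and $u\in L^{15}$, so $(u\cdot\nabla)u\in L^2$. Hence $S\in W^{1,2}\subset L^6$.
* Then $\nabla u\in L^5$ and $u\in L^\infty$. Hence $S,\pi\in W^{1,\min\{q,5\}}$.

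If $q>5$, part 1 now shows that $\nabla u$ is bounded. One more application of Theorem A finishes the proof. $\square$

### Proof of Theorem C

Apply Theorem A on the balls $B_R$ with $R\ge1$, taking pressures of mean zero. The constants do not depend on $R$. By (2) and the scaled Sobolev and Poincaré inequalities, $S_R$ and $\pi_R$ are bounded in $L^{nq_1/(n-q_1)}(B_R)$ by a multiple of $\|f\|_{q_1}$.

As in Step 2 above, along a subsequence $S_R\to S$ a.e. and $Du_R\to\mathbb T(S)$ in $L^b_{\rm loc}$. Subtract from $u_R$ an element of the kernel of $D$, so that the result is orthogonal to this kernel on $B_1$. Korn's inequality then gives convergence in $W^{1,b}_{\rm loc}$. The limit solves (1) and satisfies the stated bounds.

Under the additional hypotheses we have $nq_1/(n-q_1)=p$. Morrey's inequality gives $\|S_R\|_\infty+\|\pi_R\|_\infty\le CF$. By (10) and Korn's inequality,
$$\|\nabla u_R\|_p\le C\big(\mu^{(2-p)/2}+F^{p'-2}\big)F.$$
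So no subtraction is needed, and the zero extensions of $u_R$ converge weakly in $\widehat J^{1,p}$. The bound on $\nabla^2u$ follows from (23), since $p'-1=1/(p-1)$.

Finally, $|\mathbb S(E)|\le|E|^{p-1}$ for $p\le2$. So the difference of the equations for two solutions in $\widehat J^{1,p}$ can be tested with the difference of the solutions. Strict monotonicity gives uniqueness. $\square$

## 7. Sharpness: proof of Theorem D

Put $\beta=\frac16\big(p+\sqrt{p^2+12p-12}\big)$ and $k=1+\beta/(p-1)$. There is a planar $p$-harmonic function $w_0=r^k\phi(\vartheta)$, with $\phi$ smooth and $2\pi$-periodic and $\phi^2+\phi'^2>0$ [Ar, IM]. Its flux is homogeneous of degree $\beta$. It is a known obstruction to flux regularity for the scalar equation; see [DKM, Remark 1.7]. We transfer it to the Dirichlet problem for (1).

Since $p^2+12p-12\le4p^2$, we have $\beta\le p/2$, and so $q(1-\beta)\ge2$. The radial derivative of the flux has size comparable to $r^{\beta-1}$. Hence the flux of $w_0$ is not in $W^{1,q}$ near the origin.

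*Step 1: compact support in the plane.* We construct $w\in C_c^1(\mathbb R^2)$, equal to $w_0$ near $0$, such that $\xi=|\nabla w|^{p-2}\nabla w$ has bounded divergence.

Fix an integer $N\ge2/(p-1)$. Let $\eta$ be smooth and positive on $(0,2)$, equal to $r^k$ near $0$, equal to $(2-r)^N$ near $2$, and zero for $r\ge2$. Put $w_1=\eta(r)\phi(\vartheta)$.

At a critical point of $w_1$ with $0<r<2$ we have $\phi'=0$, hence $\phi\ne0$ and $\eta'=0$. These points form a compact set on which $w_1\ne0$. Choose $\varphi\in C_c^\infty(\mathbb R)$ with $\varphi\ge0$ and $\varphi=1$ near $0$, such that $\varphi(w_1)$ vanishes near this set. Put
$$w=\int_0^{w_1}\varphi(\tau)^{1/(p-1)}\,d\tau.$$
Then $\xi=\varphi(w_1)|\nabla w_1|^{p-2}\nabla w_1$. This field is continuous, smooth for $0<r<2$, and divergence free near the origin. Near $r=2$ we have $|\nabla w_1|\ge c(2-r)^N$ and $|\nabla^2w_1|\le C(2-r)^{N-2}$. Hence
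$$|\nabla\xi|\le C+C(2-r)^{N(p-1)-2}\le C$$
there, and $\operatorname{div}\xi\in L^\infty$.

By subtracting a translate of $w$ with disjoint support, we may also assume that $\int w=0$. Then $w=\operatorname{div}Y$ for some $Y\in C_c^1(\mathbb R^2;\mathbb R^2)$.

*Step 2: long cylinders.* Write $x=(x',x'')\in\mathbb R^2\times\mathbb R^{n-2}$, and let $U=w(x')e_3$. Then $\mathbb S(DU)$ is a nonzero constant multiple of $\mathsf P(e_3\otimes\xi)$. It is bounded and has bounded divergence.

For $L\in\mathbb N$, let $\zeta_L(x'')$ be a cutoff that equals $1$ on $[-L,L]^{n-2}$ and is supported in $[-L-1,L+1]^{n-2}$. We take its derivatives bounded independently of $L$. Put
$$U_L=\zeta_LU-(\partial_3\zeta_L)(Y,0),\qquad f_L=-\operatorname{div}\big(\zeta_L\mathbb S(DU)\big).$$
Then $U_L$ is solenoidal with compact support, $f_L$ is bounded, and $\|f_L\|_q^q\le CL^{n-2}$.

Suppose that the estimate in Theorem D holds in $\Omega$. Then it holds, with the same constant, in a translated dilate of $\Omega$ that contains $\operatorname{supp}U_L$ and $(\operatorname{supp}w\cup\overline{B_1})\times\operatorname{supp}\zeta_L$. Let $u_L$ be the weak solution there with datum $f_L$, and let $S_L$ be its stress. The assumed estimate and the energy identity give
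$$\|\nabla S_L\|_q^q+\|Du_L\|_p^p\le CL^{n-2}.$$

For $p<2$ we have
$$(\mathbb S(E_1)-\mathbb S(E_2)):(E_1-E_2)\ge c\,|\mathbb S(E_1)-\mathbb S(E_2)|^{p'}.$$
The field $\zeta_L\mathbb S(DU)-\mathbb S(DU_L)$ is bounded independently of $L$, and it vanishes outside a set of measure $CL^{n-3}$. Testing the equation with $u_L-U_L$ therefore gives
$$\int|S_L-\mathbb S(DU_L)|^{p'}\le CL^{(n-3)/p'}L^{(n-2)/p}=CL^{n-2-1/p'}.$$

Divide $\{|x'|<1\}\times[-L,L]^{n-2}$ into $(2L)^{n-2}$ translates of $Z=\{|x'|<1\}\times(0,1)^{n-2}$. On at least one of them,
$$\int|\nabla S_L|^q\le C\qquad\text{and}\qquad\int|S_L-\mathbb S(DU)|^{p'}\le CL^{-1/p'}.$$
The field $\mathbb S(DU)$ does not depend on $x''$. Translating to $Z$ and letting $L\to\infty$, we conclude that $\mathbb S(DU)\in W^{1,q}(Z)$. So $\xi\in W^{1,q}$ near the origin, which is a contradiction. $\square$
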